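# A short proof of the asymptotic D-optimality of myopic information-based strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kujala (2016) proved that choosing each trial to maximize the expected information gain per unit of expected cost is almost surely asymptotically D-optimal. We give a short proof under the same assumptions, treating unit and random costs together. One integration by parts relates the local posterior covariance to the accumulated Fisher information, even when the latter is close to singular. Convergence of the design then follows from a deterministic lemma on sums of matrices. It requires no asymptotic normality theorem, no bound on the growth of the total information, and no stochastic analysis of the determinant. We also prove the corresponding optimality statement for the posterior covariance.

## 1. Introduction

In Bayesian adaptive estimation, an unknown parameter $\Theta$ is learned from trials whose *placements* $X_1,X_2,\ldots\in\mathsf X$ may depend on the earlier outcomes. The greedy strategy chooses the placement $x$ whose outcome $Y_x$ has the largest mutual information with $\Theta$ under the current posterior (Lindley [8], MacKay [9]). If observing $Y_x$ has a random cost $C_x$, the myopic strategy of Kujala [5] maximizes this information divided by the expected cost.

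Paninski [10] initiated the asymptotic theory of the greedy strategy. Kujala [6] proved that, for almost every true value $\theta_0$, the observed information per unit cost converges almost surely to the attainable information matrix of largest determinant. This is Theorem 4.1 of [6] for unit costs and Theorem 4.3 for random costs. Each has a second part, stating that the determinant of the local posterior covariance is asymptotically minimal. We prove all four statements, as Theorem 4.1 and Corollary 4.1 below.

We know of no other proof in this generality. Related results cover the algorithm of Wynn [15] and its adaptive versions; see Pronzato [11], Freise, Gaffke and Schwabe [4], and Li and Zhao [7]. Those rules are defined directly through the Fisher information, so the shape of the posterior does not enter.

The proof in [6] approximates the posterior by a normal distribution. This is possible only while the average Fisher information $b_t$ stays away from singularity. Further arguments are therefore needed to show that this happens infinitely often and that the process then remains in such a region. We use instead the estimate

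$$|b_tS_t-\mathrm{Id}|\le\varepsilon(1+\operatorname{tr}S_t),$$

where $S_t$ is $t$ times the covariance of a smoothly localized posterior. It holds whether or not $b_t$ is nearly singular. Together with the myopic rule, it excludes singular limit points of $b_t$ by a short argument on ranks. After that, $(\det tb_t)^{1/n}$, with $n$ the local dimension, grows at the optimal rate.

Several ingredients are borrowed, and we prove them in the form needed.

- The use of finite partitions and Pinsker's inequality, the quadratic expansion of the mutual information, and the idea of arguing on most trials come from [6].
- The martingale view of posterior probabilities goes back to Doob [3].
- The determinant increment is the classical mechanism of Wynn's algorithm and is also used in [6]. Our rank argument plays the role of the induction over subspaces in [4].
- The integration by parts is the one behind Stein's identity [13] and the Van Trees inequality [14]. Rosa [12] uses Stein's method for posterior asymptotics in a different setting.

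In Section 2, we show that the information gained on most trials comes from near $\theta_0$. Section 3 contains the two local estimates, and Section 4 proves the optimality results. An example and a discussion follow in Sections 5 and 6. The standard facts that we cite are stated in the Appendix.

### 1.1. Preliminaries

The parameter takes values in a topological space $\mathsf T$ and has prior $\pi$. Given $\Theta=\theta$, the outcome $Y_x$ has law $P_{x,\theta}$, with density $p(y_x\mid\theta)$, independently of the past. The law of its cost is determined by the placement and the outcome. Hence the posterior after $t$ trials is

$$\pi_t(d\theta)\propto e^{\ell_t(\theta)}\pi(d\theta),\qquad \ell_t(\theta)=\sum_{k=1}^t\log p(Y_{X_k}\mid\theta).$$

A subscript $t$ on $\mathrm E$, $\operatorname{Cov}$, the entropy $\mathrm H$ or the mutual information $\mathrm I$ means conditioning on the history after $t$ trials. This history includes any external randomization and determines $X_{t+1}$. "Almost every $\theta_0$" refers to the prior.

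Let $D$ denote the Kullback–Leibler divergence. For a finite measure $\mu$ on $\mathsf T$, put

$$G_x(\mu)=\inf_Q\int D(P_{x,\theta}\,\|\,Q)\,\mu(d\theta),$$

where $Q$ ranges over probability measures. When $\mu$ is a probability measure, this is the mutual information under $\mu$ (Theorem A.1). The expected gain of placement $x$ is therefore

$$g_t(x):=\mathrm I_t(\Theta;Y_x)=G_x(\pi_t).$$

As an infimum of nonnegative linear functionals of $\mu$, the functional $G_x$ is homogeneous, superadditive and increasing.

A statement holds for *most* $t$ if it fails for only $o(T)$ indices $t\le T$. If $z_t\ge0$ is summable and $\varepsilon>0$, then

$$z_t\le\varepsilon/t\quad\text{for most }t,\tag{1.1}$$

because at most $(T/\varepsilon)\sum_{t>N}z_t$ exceptions lie in $(N,T]$, for any $N$.

We write $|\cdot|$ for the Euclidean and operator norms, and $\preceq$ for the positive semidefinite order. Constants in $O(\cdot)$ never depend on $t$, $x$ or $\varepsilon$. The meaning of "large $t$" may depend on $\varepsilon$ and on the sample path.

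## 2. Consistency

The global assumptions are those of [6]:

- **C1.** $\mathsf T$ is compact.
- **C2.** For every $\theta$, as $\theta'\to\theta$,
$$\rho(\theta,\theta'):=\sup_x\operatorname*{ess\,sup}_{y_x}|\log p(y_x\mid\theta)-\log p(y_x\mid\theta')|\to0.$$
- **C3.** If $\theta\ne\theta'$, then $d_x(\theta,\theta'):=\|P_{x,\theta}-P_{x,\theta'}\|_1>0$ for some $x$.
- **C4.** For some $\gamma>0$, we have $g_t(X_{t+1})\ge\gamma\sup_xg_t(x)$ for all large $t$.

Under C1–C3, $\rho$ is a metric, possibly taking the value $\infty$. It induces the topology of $\mathsf T$, since a continuous bijection from a compact space to a Hausdorff space is a homeomorphism. We have $D(P_{x,\theta}\|P_{x,\theta'})\le\rho(\theta,\theta')$ and $d_x\le e^\rho-1$, so each $d_x$ is continuous.

For each $j\ge1$, fix a partition $\mathcal A_j$ of $\mathsf T$ into finitely many Borel *cells* of $\rho$-diameter at most $1/j$.

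**Lemma 2.1.** *Suppose that C1–C3 hold, and let the strategy be arbitrary. Given almost any $\theta_0$ as the true value, the following hold almost surely.*

1. *$\inf_t\pi_t(V)>0$ for every neighborhood $V$ of $\theta_0$.*
2. *For every $j$, there is a summable sequence $z_{j,t}\ge0$ such that*
$$g_t(X_{t+1})=z_{j,t}+\sum_{A\in\mathcal A_j}G_{X_{t+1}}(1_A\pi_t).\tag{2.1}$$

**Proof.** It suffices to prove both claims under the joint law of $\Theta$ and the data, with $\Theta$ in place of $\theta_0$.

For a cell $A$ and $a>0$, let $\tau$ be the first time that $\pi_t(A)<a$. Then

$$\mathsf P\{\Theta\in A,\ \tau<\infty\}=\mathrm E[\pi_\tau(A);\ \tau<\infty]\le a.$$

Thus, almost surely, $\inf_t\pi_t(A)>0$ for every cell containing $\Theta$. Every neighborhood of $\Theta$ contains such a cell.

Let $K$ be the cell of $\mathcal A_j$ containing $\Theta$. The chain rule (Theorem A.1) gives (2.1) with

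$$z_{j,t}=\mathrm I_t(K;Y_{X_{t+1}})=\mathrm H_t(K)-\mathrm E_t\mathrm H_{t+1}(K).$$

The expectations telescope, so $\mathrm E\sum_tz_{j,t}\le\log|\mathcal A_j|$. ∎

**Lemma 2.2 (Consistency and localization).** *Suppose that C1–C3 hold, and consider a sample path satisfying C4 and the conclusions of Lemma 2.1. Let $W$ be a neighborhood of $\theta_0$. Then $\pi_t(W)\to1$, and for every $\varepsilon>0$,*

$$(1-\varepsilon)\,g_t(X_{t+1})\le G_{X_{t+1}}(1_W\pi_t)+\varepsilon/t\quad\text{for most }t.$$

**Proof.** Choose $\delta>0$ such that $W$ contains the $\rho$-ball of radius $2\delta$ about $\theta_0$. Let $V$ be the open $\rho$-ball of radius $\delta$ about $\theta_0$.

By C3 and compactness, there are $x_1,\ldots,x_N$ and $a>0$ with $\max_id_{x_i}(\theta,\theta_0)\ge2a$ for $\theta\in V^c$. Hence $\max_id_{x_i}\ge a$ on $V^c\times V'$ for some neighborhood $V'$ of $\theta_0$.

Put $\bar P=\int P_{x,\theta}\,\pi_t(d\theta)$. Pinsker's inequality and the triangle inequality give

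$$g_t(x)\ge\frac12\int\|P_{x,\theta}-\bar P\|_1^2\,\pi_t(d\theta)\ge\frac18\iint d_x^2\,d\pi_t\,d\pi_t.$$

Summing over $x_1,\ldots,x_N$ yields $8N\sup_xg_t(x)\ge a^2\pi_t(V^c)\pi_t(V')$. By C4 and Lemma 2.1(1), there is then a finite $L$ such that

$$\pi_t(V^c)\le L\,g_t(X_{t+1})\quad\text{for large }t.\tag{2.2}$$

Each $A\in\mathcal A_j$ satisfies $G_x(1_A\pi_t)\le\pi_t(A)/j$, as we see by taking $Q=P_{x,\theta}$ with $\theta\in A$. So (2.1) gives $\limsup_tg_t(X_{t+1})\le1/j$ for every $j$. By (2.2), $\pi_t(V^c)\to0$, which proves the first claim.

Now take $j>\max(1/\delta,L/\varepsilon)$ in (2.1). The cells that meet $V$ lie in $W$, so by superadditivity they contribute at most $G_{X_{t+1}}(1_W\pi_t)$. The other cells contribute at most $\pi_t(V^c)/j\le\varepsilon g_t(X_{t+1})$. Applying (1.1) to $z_{j,t}$ finishes the proof. ∎

## 3. Local approximations

In this section, we condition on $\theta_0$ and make the local assumptions of [6]:

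- **N1.** A neighborhood $U_0$ of $\theta_0$ is identified homeomorphically with a subset of $\mathbb R^n$.
- **N2.** $\theta_0$ is an interior point of this subset.
- **N3.** On $U_0$, each $\log p(y_x\mid\theta)$ is twice continuously differentiable, with gradient and Hessian bounded in norm by $M$.
- **N4.** These Hessians are equicontinuous at $\theta_0$, over all $x$ and $y_x$.
- **N5.** On $U_0$, the prior has a Lebesgue density $p(\theta)$ that is positive and continuous at $\theta_0$.

Let $I_x(\theta)$ be the Fisher information matrix of $Y_x$, and write

$$I_x=I_x(\theta_0),\qquad J_t=\sum_{k=1}^tI_{X_k},\qquad b_t=J_t/t.$$

By N3, the matrices $I_x(\theta)$ are bounded and are Lipschitz near $\theta_0$, uniformly in $x$. Also by N3, we may differentiate $\int p(y_x\mid\theta)\,dy_x=1$ twice under the integral sign. So at $\theta_0$ the score has mean zero and the Hessian has mean $-I_x$. Theorem A.3 gives, almost surely and for any strategy,

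$$\nabla\ell_t(\theta_0)=o(t),\qquad\nabla^2\ell_t(\theta_0)+J_t=o(t).\tag{3.1}$$

We work on a sample path where (3.1) holds.

For $0<\varepsilon\le1/2$, choose a closed ball $U_\varepsilon\subset U_0$ about $\theta_0$, of radius at most $\varepsilon$. We take it so small that on it the Hessians in N4 are within $\varepsilon$ of their values at $\theta_0$, and any two values of $p(\theta)$ have ratio at most $1+\varepsilon$. Then

$$|\nabla^2\ell_t(\theta)+J_t|\le2\varepsilon t\quad\text{on }U_\varepsilon\text{ for large }t.\tag{3.2}$$

Let $W_\varepsilon$ be the concentric ball of half the radius. Let $\chi=\psi^2$, where $\psi:\mathbb R^n\to[0,1]$ is smooth, equals one on $W_\varepsilon$, and has support in the interior of $U_\varepsilon$. Define the probability measure

$$\nu_t(d\theta)=Z_t^{-1}\chi(\theta)e^{\ell_t(\theta)}\,d\theta.$$

Let $m_t$ be its mean, $\Sigma_t$ its covariance, and $S_t=t\Sigma_t$. Since the prior density is nearly constant on $U_\varepsilon$,

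$$\frac{\pi_t(W_\varepsilon)}{1+\varepsilon}\,\nu_t\le\chi\pi_t\le(1+\varepsilon)\nu_t,\tag{3.3}$$

$$Z_t^{-1}\int_Ae^{\ell_t}\,d\theta\le(1+\varepsilon)\frac{\pi_t(A)}{\pi_t(W_\varepsilon)}\quad\text{for measurable }A\subset U_\varepsilon.\tag{3.4}$$

**Lemma 3.1 (Information).** *For all $t$ and $x$,*

$$2t\,G_x(\nu_t)=\operatorname{tr}(S_tI_x)+O(\varepsilon)\operatorname{tr}S_t.$$

**Proof.** Put $u_\theta=p(y_x\mid\theta)/p(y_x\mid m_t)-1$ and $s=\nabla\log p(y_x\mid m_t)$. By N3, uniformly in $y_x$ and $\theta\in U_\varepsilon$,

$$u_\theta=s^T(\theta-m_t)+O(|\theta-m_t|^2).$$

Hence $\bar u:=\int u_\theta\,\nu_t(d\theta)=O(\operatorname{tr}\Sigma_t)$.

Let $\varphi(u)=(1+u)\log(1+u)-u=u^2/2+O(|u|^3)$. Apply Theorem A.1 with $Q=P_{x,m_t}$. Since $|\theta-m_t|\le2\varepsilon$ on $U_\varepsilon$, we obtain

$$G_x(\nu_t)=\int\Big[\int\varphi(u_\theta)\,\nu_t(d\theta)-\varphi(\bar u)\Big]dP_{x,m_t}=\tfrac12\operatorname{tr}\big(\Sigma_tI_x(m_t)\big)+O(\varepsilon)\operatorname{tr}\Sigma_t.$$

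Finally, $I_x(m_t)=I_x+O(\varepsilon)$. ∎

**Lemma 3.2 (Covariance).** *If $\pi_t(W_\varepsilon)\to1$, then*

$$|b_tS_t-\mathrm{Id}|\le2\varepsilon\operatorname{tr}S_t+o(1).$$

**Proof.** Integration by parts gives

$$Z_t^{-1}\int\nabla(\chi e^{\ell_t})\,(\theta-m_t)^T\,d\theta=-\mathrm{Id}.\tag{3.5}$$

The term containing $\nabla\chi$ tends to zero by (3.4), since $\nabla\chi$ is bounded and vanishes on $W_\varepsilon$. Because $\theta-m_t$ has mean zero under $\nu_t$, the remaining term equals

$$\int\big(\nabla\ell_t(\theta)-\nabla\ell_t(m_t)\big)(\theta-m_t)^T\,\nu_t(d\theta).$$

By (3.2), the difference of gradients is $-J_t(\theta-m_t)$, up to an error of length at most $2\varepsilon t|\theta-m_t|$. So the integral is $-J_t\Sigma_t=-b_tS_t$, up to an error of norm at most $2\varepsilon\operatorname{tr}S_t$. ∎

## 4. Asymptotic optimality

The assumptions of the main theorem are:

- **O1.** C1–C4 hold.
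- **O2.** N1–N5 hold at $\theta_0$.
- **O3.** Some convex combination of the matrices $I_x$ is positive definite.
- **O4′.** The costs satisfy $|C_x|\le M$ and $c_x:=\mathrm E(C_x\mid\theta_0)\ge\gamma'>0$, and the functions $\theta\mapsto\mathrm E(C_x\mid\theta)$ are equicontinuous at $\theta_0$. For every $\varepsilon>0$, the placements satisfy
$$\frac{g_t(X_{t+1})}{\mathrm E_t(C_{X_{t+1}})}\ge(1-\varepsilon)\sup_x\frac{g_t(x)}{\mathrm E_t(C_x)}\quad\text{for most }t.$$

The conditions on the placements are required to hold almost surely given $\theta_0$. Taking $C_x\equiv1$ gives the greedy condition O4 of [6].

Write $\bar C_t=\sum_{k\le t}C_{X_k}$ for the total cost and $\bar c_t=\sum_{k\le t}c_{X_k}$. Let $\mathcal I$ be the closed convex hull of $\{I_x/c_x:x\in\mathsf X\}$. This set is compact, and by O3 it contains a positive definite matrix. Since $\log\det$ is strictly concave on positive definite matrices, the determinant has a unique maximizer $B^*$ in $\mathcal I$.

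### 4.1. A lemma on sums of matrices

The following lemma is deterministic, and its notation is independent of the model.

**Lemma 4.1.** *Let $F_1,F_2,\ldots$ be a bounded sequence of positive semidefinite $n\times n$ matrices, let $c_1,c_2,\ldots\in[\gamma',M]$, and let $B$ be positive definite. Put $J_t=\sum_{k\le t}F_k$, $b_t=J_t/t$ and $\bar c_t=\sum_{k\le t}c_k$. Suppose that for every $\varepsilon>0$ and most $t$, some $S\succeq0$ satisfies*

$$|b_tS-\mathrm{Id}|\le\varepsilon(1+\operatorname{tr}S),\qquad\operatorname{tr}(SF_{t+1})\ge c_{t+1}\operatorname{tr}(SB)-\varepsilon(1+\operatorname{tr}S).\tag{4.1}$$

*Then $\liminf_t\det(J_t/\bar c_t)\ge\det B$.*

**Proof.** *Step 1: every limit point of $b_t$ is nonsingular.* Take a limit point $L=\lim_jb_{T_j}$ of least rank, and suppose that it is singular. Let $P$ be the orthogonal projection onto $\ker L$.

The nonnegative numbers $\operatorname{tr}(PF_k)$, $k\le T_j$, have sum $\operatorname{tr}(PJ_{T_j})=o(T_j)$. After thinning the sequence $T_j$, we can therefore choose $t_j\in[T_j/2,T_j)$ such that $\operatorname{tr}(PF_{t_j+1})\le1/j$ and (4.1) holds at $t_j$ with $\varepsilon=1/j$ and some matrix $S_j$. Along a further subsequence,

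$$b_{t_j}\to b,\qquad F_{t_j+1}\to F,\qquad\frac{S_j}{1+\operatorname{tr}S_j}\to S,\qquad\frac1{1+\operatorname{tr}S_j}\to\kappa.$$

These limits satisfy

$$\kappa+\operatorname{tr}S=1,\qquad bS=\kappa\,\mathrm{Id},\qquad\operatorname{tr}(SF)\ge\gamma'\operatorname{tr}(SB),\qquad\operatorname{tr}(PF)=0.$$

Since $b_{t_j}\preceq2b_{T_j}$, we have $\ker b\supset\ker L$, and minimality of the rank forces equality. In particular $b$ is singular, so $\kappa=0$, $\operatorname{tr}S=1$ and $S=PS$. Also $FP=0$, because $F\succeq0$ and $\operatorname{tr}(PF)=0$. Thus $\operatorname{tr}(SF)=0$, whereas $\operatorname{tr}(SB)>0$. This is a contradiction.

*Step 2: growth of the determinant.* By Step 1, $b_t^{-1}$ is bounded for large $t$. For small $\varepsilon$, the first inequality in (4.1) gives $|S-b_t^{-1}|=O(\varepsilon)(1+\operatorname{tr}S)$. Hence $\operatorname{tr}S=O(1)$ and $S=b_t^{-1}+O(\varepsilon)$.

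Put $\Phi=\det^{1/n}$. Use the second inequality in (4.1), and then the arithmetic–geometric mean inequality for the eigenvalues of $b_t^{-1}B$. For most $t$, we get

$$\operatorname{tr}(b_t^{-1}F_{t+1})\ge c_{t+1}\operatorname{tr}(b_t^{-1}B)-O(\varepsilon)\ge n\,c_{t+1}\frac{\Phi(B)}{\Phi(b_t)}-O(\varepsilon).$$

The function $\Phi$ is homogeneous of degree one and has gradient $\Phi(b)b^{-1}/n$. So, for these $t$,

$$\begin{aligned}\Phi(J_{t+1})-\Phi(J_t)&=t\big[\Phi(b_t+F_{t+1}/t)-\Phi(b_t)\big]\\&=\tfrac1n\Phi(b_t)\operatorname{tr}(b_t^{-1}F_{t+1})+O(1/t)\\&\ge c_{t+1}\Phi(B)-O(\varepsilon)-O(1/t).\end{aligned}$$

For all other $t$, the increment is nonnegative. Summing gives $\Phi(J_t)\ge\bar c_t\Phi(B)-O(\varepsilon)t-o(t)$. Divide by $\bar c_t\ge\gamma't$ and let $\varepsilon\to0$. ∎

### 4.2. Asymptotic D-optimality

**Theorem 4.1 (Asymptotic D-optimality, part 1).** *Given almost any $\theta_0$ satisfying O1–O3 and O4′ as the true value, almost surely,*

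$$B_t:=-\nabla^2\ell_t(\theta_0)/\bar C_t\longrightarrow B^*.$$

*If the conditions on the placements are dropped, then every strategy satisfies $\limsup_t\det B_t\le\det B^*$ almost surely.*

**Proof.** For any strategy, Theorem A.3 gives $\bar C_t-\bar c_t=o(t)$. Together with (3.1), this implies $B_t-J_t/\bar c_t\to0$. Moreover,

$$\frac{J_t}{\bar c_t}=\sum_{k=1}^t\frac{c_{X_k}}{\bar c_t}\,\frac{I_{X_k}}{c_{X_k}}\in\mathcal I.\tag{4.2}$$

This proves the last assertion.

Since $\mathcal I$ is compact and $B^*$ is the unique maximizer, the first assertion follows from Lemma 4.1 once we verify (4.1) with $F_t=I_{X_t}$, $c_t=c_{X_t}$ and $B=B^*$. It is enough to do so with $O(\varepsilon)$ in place of $\varepsilon$.

Fix a sample path on which C4, O4′, (3.1) and the conclusions of Lemma 2.1 hold. Fix a small $\varepsilon$ and take $S=S_t$. Lemmas 2.2 and 3.2 give the first inequality in (4.1) for large $t$.

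For the second, write $X=X_{t+1}$. We have $1_{W_\varepsilon}\pi_t\le\chi\pi_t\le\pi_t$. Thus Lemma 2.2, (3.3) and the monotonicity of $G_x$ give, for most $t$ and all $x$,

$$g_t(x)\ge(1-O(\varepsilon))\,G_x(\nu_t),\qquad g_t(X)\le(1+O(\varepsilon))\,G_X(\nu_t)+2\varepsilon/t.$$

The expected costs are bounded and equicontinuous at $\theta_0$, and the posterior is consistent. Hence $\mathrm E_t(C_x)\to c_x$ uniformly in $x$. Condition O4′ then gives, for most $t$ and all $x$,

$$g_t(X)/c_X\ge(1-O(\varepsilon))\,g_t(x)/c_x.$$

Combining the last two displays, multiplying by $2t$ and applying Lemma 3.1, we obtain

$$\operatorname{tr}(S_tI_X)/c_X\ge\operatorname{tr}(S_tI_x/c_x)-O(\varepsilon)(1+\operatorname{tr}S_t).$$

The right side is affine in $I_x/c_x$, and the error is uniform in $x$. We may therefore replace $I_x/c_x$ by any element of $\mathcal I$. Choosing $B^*$ gives the second inequality in (4.1). ∎

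**Remark 4.1.** The exceptional set of true values comes only from Lemma 2.1, which involves no coordinates. The coordinates in O2 may therefore depend on $\theta_0$.

**Corollary 4.1 (Asymptotic D-optimality, part 2).** *Given almost any $\theta_0$ satisfying O1–O3 and O4′ as the true value, there is a neighborhood $U$ of $\theta_0$ such that, almost surely,*

$$\bar C_t\operatorname{Cov}_t(\Theta\mid U)\to(B^*)^{-1}.$$

*For any other strategy and almost any such $\theta_0$, with the same $U$, almost surely,*

$$\liminf_t\det\big(\bar C_t\operatorname{Cov}_t(\Theta\mid U)\big)\ge1/\det B^*.$$

**Proof.** Let $\lambda$ be the least eigenvalue of $B^*$, and take $U=U_{\varepsilon_0}$ with $\varepsilon_0=\min(1/2,\lambda\gamma'/8)$.

*The myopic strategy.* By Theorem 4.1 and (3.2), we have $-\nabla^2\ell_t\succeq(\lambda/2)\bar C_t\,\mathrm{Id}$ on $U$ for large $t$. Since $\nabla\ell_t(\theta_0)=o(t)$, the maximizer $\hat\theta_t$ of $\ell_t$ on $U$ tends to $\theta_0$ and is eventually a critical point.

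Given $U$, the posterior density of $v=\bar C_t^{1/2}(\Theta-\hat\theta_t)$ is proportional to

$$1_U(\theta)\,p(\theta)\,e^{\ell_t(\theta)-\ell_t(\hat\theta_t)},\qquad\theta=\hat\theta_t+\bar C_t^{-1/2}v.$$

By Taylor's theorem, N4 and N5, this function converges pointwise to $p(\theta_0)e^{-v^TB^*v/2}$. It is bounded by $2p(\theta_0)e^{-\lambda|v|^2/4}$. Dominated convergence gives the first claim.

*An arbitrary strategy.* Take $\varepsilon$ so small that $U_\varepsilon\subset U$, and put $A_t=J_t+3\varepsilon t\,\mathrm{Id}$. Let primes denote derivatives along a vector $v$. Since $\int(\chi e^{\ell_t})''\,d\theta=0$ and $\chi=\psi^2$,

$$Z_t^{-1}\int(2\psi'+\psi\ell_t')^2e^{\ell_t}\,d\theta=Z_t^{-1}\int\big(4\psi'^2-\chi''-\chi\ell_t''\big)e^{\ell_t}\,d\theta\le v^TA_tv$$

for large $t$ and all $v$. Here (3.2) bounds the term containing $\ell_t''$. The other two terms are at most a constant times $|v|^2$, by (3.4) and Lemma 2.1(1).

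We have $(\chi e^{\ell_t})'=\psi(2\psi'+\psi\ell_t')e^{\ell_t}$. So (3.5) and the Cauchy–Schwarz inequality give

$$(u^Tv)^2\le(u^T\Sigma_tu)(v^TA_tv)\quad\text{for all }u,v.$$

Taking $v=A_t^{-1}u$ yields the Cramér–Rao bound $\Sigma_t\succeq A_t^{-1}$.

Put $w_t=\pi_t(W_\varepsilon\mid U)$, which is bounded away from zero by Lemma 2.1(1). By (3.3), $\pi_t(\cdot\mid U)\ge w_t\nu_t/(1+\varepsilon)$. Since a variance is the least second moment about a point, it follows that

$$\operatorname{Cov}_t(\Theta\mid U)\succeq\frac{w_t}{1+\varepsilon}\,A_t^{-1}.\tag{4.3}$$

At times when $w_t\ge1-\varepsilon$, (4.2) and (4.3) give

$$\det\big(\bar C_t\operatorname{Cov}_t(\Theta\mid U)\big)\ge1/\det B^*-O(\varepsilon)-o(1).$$

At the other times, $\pi_t(\cdot\mid U)$ has mass greater than $\varepsilon$ outside $W_\varepsilon$. By Lemma 2.1(1), it also has mass bounded away from zero on the concentric ball with half the radius of $W_\varepsilon$. The largest eigenvalue of its covariance is therefore bounded away from zero. By (4.3), every eigenvalue is at least a positive constant times $1/t$. At these times, the determinant in question is thus at least a positive constant times $t$.

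Letting $\varepsilon\to0$ proves the second claim. ∎

## 5. Example

Lemma 4.1 also applies to rules that do not use a posterior.

**Example 5.1 (Adaptive Wynn algorithm).** Assume N1–N3, O3 and unit costs, and let $\tilde\theta_t\to\theta_0$ be a sequence of estimates. Suppose that $\tilde b_t=t^{-1}\sum_{k\le t}I_{X_k}(\tilde\theta_t)$ is invertible for large $t$, and that $X_{t+1}$ maximizes $\operatorname{tr}(\tilde b_t^{-1}I_x(\tilde\theta_t))$.

Since $I_x(\tilde\theta_t)\to I_x$ uniformly in $x$, both inequalities in (4.1) hold for large $t$ with $S=\tilde b_t^{-1}$ and $B=B^*$. Hence $b_t\to B^*$. Once consistency of the estimates is known, this recovers design convergence of the kind proved in [4, 11].

## 6. Discussion

We have proved both parts of the D-optimality theorem of [6], for unit and for random costs. For the convergence of the design, probability is needed only for Lemma 2.1 and the strong law. Everything else takes place on a fixed sample path.

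The main saving is that Lemma 3.2 needs no lower bound on $b_t$. Together with Lemma 4.1, it replaces four parts of the argument in [6]:

- the asymptotic normality theorem along nondegenerate times;
- the covariance bound obtained from an augmented observation model;
- the logarithmic bound on the total information;
- the drift and Borel–Cantelli analysis over geometric blocks of trials.

A normal approximation appears only in Corollary 4.1. By then the limiting information is known to be nonsingular, so dominated convergence suffices.

The expansions of the global posterior entropy that [6] deduces from its main theorem are separate consequences, and we have not reproved them.

## Appendix: Auxiliary theorems

**Theorem A.1 (Mutual information; see [2]).** *Let $\Theta\sim\mu$, let $Y$ have conditional law $P_\theta$, and put $\bar P=\int P_\theta\,\mu(d\theta)$. For every probability measure $Q$,*

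$$\int D(P_\theta\|Q)\,\mu(d\theta)=\mathrm I(\Theta;Y)+D(\bar P\|Q).$$

*If $K$ is a function of $\Theta$ with finitely many values, then*

$$\mathrm I(\Theta;Y)=\mathrm I(K;Y)+\sum_k\mathsf P\{K=k\}\,\mathrm I(\Theta;Y\mid K=k).$$

**Theorem A.2 (Pinsker's inequality; see [2]).** *For probability measures $P$ and $Q$, we have $D(P\|Q)\ge\frac12\|P-Q\|_1^2$.*

**Theorem A.3 (Strong law; see [1]).** *If $\xi_1,\xi_2,\ldots$ are uniformly bounded martingale differences, then $t^{-1}\sum_{k\le t}\xi_k\to0$ almost surely.*
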